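\documentclass{amsart}
\usepackage{amssymb,enumerate}
\def\sH{{\mathfrak H}} \def\sS{{\mathfrak S}} \def\sM{{\mathfrak M}}
\def\sg{{\mathfrak g}} \def\cA{{\mathcal A}} \def\cP{{\mathcal P}}
\def\cF{{\mathcal F}} \def\cM{{\mathcal M}} \def\cI{{\mathcal I}}
\def\cE{{\mathcal E}} \def\bB{{\mathbf B}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[States on splitting subspaces]
{States on the splitting subspaces of operator ranges and Gleason's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A subspace of an inner product space is called splitting if it is
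orthogonally complemented. It has been asked whether every finitely
additive state on the splitting subspaces extends to a state on the
closed subspaces of the completion. The answer is shown to be negative.
Moreover, the dense operator ranges with the extension property are
completely determined. If the space is the domain of a selfadjoint
operator $L\ge I$ in a separable Hilbert space, then all states extend
precisely when $L$ does not have arbitrarily well isolated pairs of
consecutive eigenvalues. In this case the states are identified with
those of a $C^*$-algebra. In the opposite case there is a two-valued
state which is not even continuous.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to determine to what extent Gleason's
theorem remains true in an inner product space which is not complete.
It turns out that the theorem may fail, and that for the domain of a
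selfadjoint operator its validity can be read off from the spectrum.

To recall the notions involved, let $\sS$ be an infinite-dimensional
complex inner product space with completion $\sH$. A linear subspace
$\sM\subset\sS$ is \textit{splitting} if
\[
 \sS=\sM\oplus(\sM^\perp\cap\sS).
\]
The splitting subspaces form an orthomodular poset $\cE(\sS)$. A
\textit{state} on $\cE(\sS)$ is a function $\mu:\cE(\sS)\to[0,1]$ with
\[
 \mu(\sS)=1,\qquad
 \mu(\sM_1\oplus\sM_2)=\mu(\sM_1)+\mu(\sM_2)\quad\text{if }\sM_1\perp\sM_2 .
\]
Taking closures embeds $\cE(\sS)$ in the lattice $\cE(\sH)$ of all closed
subspaces of $\sH$. According to the finitely additive form of Gleason's
theorem \cite{Gl,Ch,Ye}, each state on $\cE(\sH)$ is given by a
\textit{linear state}, i.e., by a positive linear functional on
$\bB(\sH)$ of norm one.

Finite additivity is the appropriate requirement here: Dvure\v censkij
\cite{Dv} proved that a separable space $\sS$ is complete as soon as
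$\cE(\sS)$ carries a $\sigma$-additive state. Finitely additive states
always exist, since every state on $\cE(\sH)$ can be restricted. The
\emph{extension problem} asks whether all states on $\cE(\sS)$ arise in
this way. It was considered by Buhagiar and Chetcuti \cite{BC}, who
obtained a positive answer for a dense hyperplane constructed by Pt\'ak
and Weber \cite{PW}. No counterexample seems to have been recorded.

In the present paper the problem is solved in the negative, and a
necessary and sufficient condition is found for every dense operator
range in a separable Hilbert space. Such a space has the form
$\sS=\dom L$ with a selfadjoint operator $L\ge I$. When $L$ has compact
inverse and eigenvalues $\lambda_1\le\lambda_2\le\cdots$, counted with
multiplicity, the main result says that every state on $\cE(\sS)$ extends
if and only if
\begin{equation}\label{crit}
 \sup_{n\ge2}\ \min\left\{\frac{\lambda_n}{\lambda_{n-1}},\,
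 \frac{\lambda_{n+2}}{\lambda_{n+1}}\right\}<\infty .
\end{equation}
Thus Gleason's theorem holds for $\lambda_n=2^n$ and fails for
$\lambda_n=n!$. The class under consideration contains the Sobolev spaces
$H^s$, $s>0$, with the $L^2$ inner product. It also contains the form
domains of semibounded Hamiltonians, for which the splitting subspaces
correspond to the projections that preserve finiteness of the energy.

The paper is organized as follows. Section \ref{s2} associates a Banach
$*$-algebra with an operator range and lists the known results that are
used. The states without extension are constructed in Section \ref{s3}.
In Section \ref{s4} the paving theorem of Marcus, Spielman, and
Srivastava is applied to cut a splitting subspace into pieces which can
be deformed into coordinate subspaces. A candidate for the extension of a
state is produced in Section \ref{s5}, and in Section \ref{s6} it is shown
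to give the derivative of the state under deformations. Section \ref{s7}
contains the extension criterion and some examples.

\section{Preliminaries}\label{s2}

From now on $\sH$ is a complex, separable, infinite-dimensional Hilbert
space and $\sS$ is a dense operator range in $\sH$, i.e., a dense subspace
which is the range of a bounded operator between Hilbert spaces. All
projections are orthogonal.

\subsection{Operator ranges and isolated pairs}
If $\sS=\ran B$ with $\|B\|\le1$, then $\sS=\dom L$ for
$L=(BB^*)^{-1/2}$; cf. \cite{FW}. Fix any selfadjoint $L\ge I$ with
$\dom L=\sS$.

\begin{definition}
The operator $L$ has \textit{isolated pairs} if for every $R>1$ there are
$0<a\le b$ such that the spectral subspaces of $L$ for $[a,b]$ and for
$[a/R,Rb]$ are both two-dimensional.
\end{definition}

No restriction is placed on $b/a$. If $L^{-1}$ is compact, the absence of
isolated pairs is exactly \eqref{crit}.

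For $n\in\mathbb Z$ let $E_n$ be the spectral projection of $L$ for
$[2^n,2^{n+1})$ and put $\sH_n=\ran E_n$; the index $n$ is called a
\textit{level}. Then $\sS=\dom\Lambda$, where $\Lambda=\sum_n2^nE_n$. For
$J\subset\mathbb Z$ write
\[
 E_J=\sum_{n\in J}E_n,\qquad \sH_J=\ran E_J,\qquad d(J)=\dim\sH_J .
\]
An \textit{interval} will be a nonempty finite interval of integers, and
the \textit{$s$-enlargement} of $J=[n,m]$ is $J^s=[n-s,m+s]$. Rounding $a$
and $b$ to powers of $2$ shows that $L$ has isolated pairs if and only if
for every $s$ there is an interval $J$ with $d(J)=d(J^s)=2$. Hence the
absence of isolated pairs means that for some integer $r\ge1$ and all
intervals $J$
\begin{equation}\label{C}
 d(J)=2\quad\Rightarrow\quad d(J^r)\ge3 .
\end{equation}

\subsection{The algebra of an operator range}
Let $\cA$ consist of all $T\in\bB(\sH)$ with $T\sS\subset\sS$ and
$T^*\sS\subset\sS$. By the closed graph theorem
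\[
 \|T\|_\cA=\max\{\|T\|,\ \|\Lambda T\Lambda^{-1}\|,\
 \|\Lambda T^*\Lambda^{-1}\|\}
\]
is finite. Since $\Lambda$ is closed, this norm makes $\cA$ a unital
Banach $*$-algebra with isometric involution. For $T\in\bB(\sH)$ and
$k\in\mathbb Z$ put $T^{(k)}=\sum_nE_{n+k}TE_n$. Then
\[
 T^{(k)}\in\cA,\qquad \|T^{(k)}\|\le\|T\|,\qquad
 \Lambda T^{(k)}\Lambda^{-1}=2^kT^{(k)} .
\]
If $T^{(k)}=0$ for $|k|>w$, then $T$ is called a \textit{band operator} of
width $w$. Band operators belong to $\cA$.

\begin{lemma}\label{tail}
Let $T\in\cA$ and let $N\ge0$ be an integer. Then:
\begin{enumerate}[\rm(i)]
\item $\|T^{(k)}\|\le2^{-|k|}\|T\|_\cA$, and $T=\sum_kT^{(k)}$ in the
operator norm;
\item $T_{>N}=\sum_{k>N}T^{(k)}$ and $T_{<-N}=\sum_{k<-N}T^{(k)}$ belong
to $\cA$, their $\cA$-norms are at most $(N+3)\|T\|_\cA$, and
$\|\Lambda T_{<-N}\Lambda^{-1}\|\le4^{-N}\|T\|_\cA$;
\item if $T=T_{>N}$ or $T=T_{<-N}$, then
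$\|T^*T\|_\cA\le4^{-N}\|T\|_\cA^2$.
\end{enumerate}
Furthermore, if $b\in\bB(\sH)$ and $b^{(k)}=0$ for $k\le0$, then
\begin{equation}\label{hat}
 \widehat b=\sum_{k>0}2^{-k}b^{(k)}\in\cA
 \quad\text{and}\quad \Lambda\widehat b\Lambda^{-1}=b .
\end{equation}
\end{lemma}

\begin{proof}
(i) Apply the identity $(\Lambda T\Lambda^{-1})^{(k)}=2^kT^{(k)}$ to $T$
and to $T^*$.

(ii) One has $\sum_{k<-N}2^{k-|k|}\le4^{-N}$ and
$\sum_{k\le N}2^{k-|k|}\le N+2$. As $\Lambda$ is closed, $T_{<-N}$ and
$T-T_{>N}$ therefore leave $\sS$ invariant, and their conjugates by
$\Lambda$ have norms at most $4^{-N}\|T\|_\cA$ and $(N+2)\|T\|_\cA$. Now
use $(T_{>N})^*=(T^*)_{<-N}$.

(iii) By (i), $\|T\|\le2^{-N}\|T\|_\cA$. By (ii), one of the two factors
in $(\Lambda T^*\Lambda^{-1})(\Lambda T\Lambda^{-1})$ has norm at most
$4^{-N}\|T\|_\cA$.

Finally, a comparison of blocks gives
$\widehat b\Lambda^{-1}=\Lambda^{-1}b$, while the series for
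$\widehat b^{\,*}$ remains absolutely convergent after conjugation by
$\Lambda$. This proves \eqref{hat}.
\end{proof}

\subsection{Splitting subspaces and states}
Let $\cP$ be the set of projections in $\cA$. If $\sM$ is splitting and
$P$ is the projection onto its closure, then $P\sS=\sM$. Conversely,
$P\sS$ is splitting for every $P\in\cP$. Thus $\cE(\sS)$ may be identified
with $\cP$, and a state is a function $\mu:\cP\to[0,1]$ with $\mu(I)=1$
and $\mu(P+Q)=\mu(P)+\mu(Q)$ when $PQ=0$.

Let $\sg=\{K\in\cA:K^*=-K\}$ and let $G$ be the group generated by the
unitary operators $e^K$, $K\in\sg$. Together with $\mu$ also
\[
 \mu_U(P)=\mu(UPU^*),\qquad U\in G,
\]
is a state. A unitary $U\in\cA$ with $\|U-I\|_\cA<1$ satisfies
$\log U\in\sg$ and so belongs to $G$. If $Q\in\cP$ is sufficiently close to
$P\in\cP$ in the $\cA$-norm, then $T=QP+(I-Q)(I-P)$ is close to $I$, and
$U=T(T^*T)^{-1/2}\in G$ satisfies $UPU^*=Q$. Consequently, the endpoints of
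an $\cA$-norm continuous path in $\cP$ are conjugate under $G$.

Two known theorems will be needed. The first one is due to Gleason,
Christensen, and Yeadon \cite{Gl,Ch,Ye}, and the second one to Marcus,
Spielman, and Srivastava \cite{MSS}.

\begin{theorem}\label{gleason}
Every nonnegative, finite, finitely additive function on the projections
of a von Neumann algebra without a direct summand of type $\mathrm I_2$ is
the restriction of a positive linear functional.
\end{theorem}

\begin{theorem}\label{paving}
Let $(e_i)$ be an orthonormal basis of $\sH$, let $T\in\bB(\sH)$ have the
diagonal part $D$, and let $\varepsilon>0$. Then the index set has a finite
partition such that $\|P_Y(T-D)P_Y\|\le\varepsilon$ for each part $Y$,
where $P_Y$ is the projection onto the closed span of $\{e_i:i\in Y\}$.
\end{theorem}

\section{States without extension}\label{s3}

It is classical that a two-dimensional Hilbert space carries two-valued
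states. Isolated pairs allow one to transport such states to $\cP$ by
means of a homomorphism from $\cA$ to the $2\times2$ matrices. This
homomorphism need not preserve adjoints, which explains why the two
eigenvalues of a pair may be far apart.

\begin{theorem}\label{neg}
If $L$ has isolated pairs, then there is a state $\mu:\cP\to\{0,1\}$ which
is not continuous in the operator norm.
\end{theorem}

\begin{proof}
Choose intervals $J_s=[n_s,m_s]$ with $d(J_s)=d((J_s)^s)=2$. After
shrinking them one may assume that $\sH_{J_s}$ has an orthonormal basis
$e_s\in\sH_{n_s}$, $f_s\in\sH_{m_s}$. For large $s$ one has
$d([0,s])\ge3$, and hence $n_s>s$. Thus $s$ can be restricted to an
infinite set for which the $J_s$ are disjoint. Take a free ultrafilter
$\omega$ on this set, identify $\sH_{J_s}$ with $\mathbb C^2$ by means of
$e_s,f_s$, and put
\[
 \pi_s(T)=E_{J_s}\Lambda T\Lambda^{-1}E_{J_s},\qquad
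 \pi(T)=\lim_\omega\pi_s(T),\qquad T\in\cA .
\]
Write $I-E_{J_s}=E_++E_-$, where $E_+$ and $E_-$ correspond to the levels
above $m_s+s$ and below $n_s-s$. By Lemma \ref{tail}~(ii), the operators
$E_{J_s}\Lambda T\Lambda^{-1}E_+$ and $E_-\Lambda T\Lambda^{-1}E_{J_s}$
have norm at most $4^{-s}\|T\|_\cA$. Therefore
\[
 \|\pi_s(TT')-\pi_s(T)\pi_s(T')\|\le2\cdot4^{-s}\|T\|_\cA\|T'\|_\cA ,
\]
and $\pi:\cA\to M_2(\mathbb C)$ is a unital algebra homomorphism.

Let $g$ be any function from the idempotents of $M_2(\mathbb C)$ to
$\{0,1\}$ with $g(0)=0$ and $g(e)+g(I-e)=1$. Then $\mu=g\circ\pi$ is a
state. Indeed, if $P,Q\in\cP$ and $PQ=0$, then the idempotents $\pi(P)$
and $\pi(Q)$ annihilate each other, so that either one of them is zero or
their sum is $I$.

Put $\varepsilon_s=2^{n_s-m_s}\le1$. For $0\le t<1$ let $P_t$ be the
projection onto the closed span of the vectors $e_s+t\varepsilon_sf_s$.
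The subspaces $\sH_{J_s}$ reduce $P_t$ and $\Lambda$, and on $\sH_{J_s}$
the operator $\Lambda P_t\Lambda^{-1}$ has the matrix
\[
 \frac1{1+t^2\varepsilon_s^2}
 \begin{pmatrix}1&t\varepsilon_s^2\\ t&t^2\varepsilon_s^2\end{pmatrix}.
\]
These matrices are uniformly bounded, so that $P_t\in\cP$. The $\pi(P_t)$
are distinct idempotents of rank one. Their upper left entries exceed
$1/2$, so no two of them add up to $I$. Hence $g$ can be chosen so that
$\mu(P_0)=1$ and $\mu(P_t)=0$ for $0<t<1$. Since $\|P_t-P_0\|\le t$, this
state is not continuous.
\end{proof}

\section{A decomposition of splitting subspaces}\label{s4}

Fix an orthonormal basis $(e_i)$ of $\sH$ which is a union of orthonormal
bases of the spaces $\sH_n$. The corresponding projections $P_Y$ are
called \textit{diagonal}. Bounded diagonal operators commute with
$\Lambda$, so their $\cA$-norm equals their operator norm. The following
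result holds for every $L$. The comparison of dimensions in its proof is
the one used in the classification of operator ranges; cf. \cite{FW}.

\begin{proposition}\label{decomp}
Every $Q\in\cP$ is a finite orthogonal sum of projections of the form
$UP_YU^*$, where $U\in G$ and $P_Y$ is diagonal.
\end{proposition}

\begin{proof}
\textit{Step 1.} The form $\|\Lambda x\|^2$, $x\in Q\sS$, is closed and
densely defined in $\ran Q$. Hence there is a selfadjoint operator
$L'\ge I$ in $\ran Q$ with $\dom L'=Q\sS$ and $\|L'x\|=\|\Lambda x\|$.
Let $\sH_n'$ be its spectral subspace for $[2^n,2^{n+1})$. A unit vector
$x\in\sH_n'$ satisfies $\|\Lambda x\|\le2^{n+1}$ and
\[
 |(x,y)|=|((L')^{-1}x,L'Qy)|\le2^{-n}\|Q\|_\cA\|\Lambda y\|,
 \qquad y\in\sS ,
\]
so that $\|\Lambda^{-1}x\|\le2^{-n}\|Q\|_\cA$. It follows that
\[
 \|x-E_{[n-k,n+k]}x\|\le2^{-k}(1+\|Q\|_\cA).
\]
Fix $k$ for which the right-hand side is less than $1$. Then
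$\dim\sH_n'\le d([n-k,n+k])$ for all $n$.

Consider one residue class modulo $2k+1$. For each $n$ in this class map
a suitable set of basis vectors $e_i\in\sH_{[n-k,n+k]}$ bijectively onto
an orthonormal basis of $\sH_n'$, and map all unused basis vectors to
zero. This defines a partial isometry $v$ such that $v^*v=P_X$ is
diagonal. The levels are changed by at most $k$, so that
$v\sS\subset\dom L'\subset\sS$ and $v^*\sS=v^*(\dom L')\subset\sS$. Thus
$v\in\cA$, and $Q$ is the orthogonal sum of the $2k+1$ projections $vv^*$.

\textit{Step 2.} Multiplying $v$ on the right by a diagonal unitary, one
may assume that $(ve_i,e_i)\ge0$ for all $i$. Then $T=v+v^*$ has a
diagonal part $D\ge0$. Apply Theorem \ref{paving} to $T$ and to
$\Lambda T\Lambda^{-1}$ and take a common refinement. This partitions $X$
into finitely many sets $Y$ with $\|P_Y(T-D)P_Y\|_\cA\le1/2$. For such a
set put $w_t=((1-t)v+tI)P_Y$, $0\le t\le1$. Then
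\[
 w_t^*w_t=((1-t)^2+t^2)P_Y+t(1-t)P_YTP_Y
\]
is the sum of a diagonal operator $\ge P_Y/2$ and an operator of
$\cA$-norm at most $1/8$. Hence it is invertible in $P_Y\cA P_Y$, and
$w_t(w_t^*w_t)^{-1}w_t^*$ is a continuous path in $\cP$ from $vP_Yv^*$ to
$P_Y$. These two projections are therefore conjugate under $G$, and
$vv^*=\sum_YvP_Yv^*$.
\end{proof}

\section{Block projections and associated linear states}\label{s5}

In this section a linear state is constructed which agrees with a given
state on certain von Neumann algebras inside $\cA$. From here up to
Theorem \ref{main} it is assumed that \eqref{C} holds.

A \textit{block family} is a family $\cF$ of disjoint intervals of bounded
length. Its \textit{block algebra} $\cM_\cF$ consists of all bounded
operators $\bigoplus_{J\in\cF}T_J$ with $T_J\in\bB(\sH_J)$, extended by
zero. These are band operators, so that $\cM_\cF\subset\cA$. A
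\textit{block projection} is a projection in some block algebra.

The following observation will be used repeatedly: for every $s$, a block
family can be partitioned into finitely many subfamilies in each of which
the $s$-enlargements are disjoint. It suffices to number the intervals
consecutively and to group them modulo $2s+1$.

\begin{proposition}\label{assoc}
For every state $\mu$ on $\cP$ there is a linear state $\varphi$ on
$\bB(\sH)$ such that $\varphi(P)=\mu(P)$ for all block projections $P$.
\end{proposition}

\begin{proof}
First consider a single block algebra $\cM_\cF$. Theorem \ref{gleason}
applies to the direct summand formed by the intervals with $d(J)\ne2$.
Partition the other intervals into finitely many subfamilies with disjoint
$r$-enlargements. By \eqref{C}, each of the corresponding summands lies in
a block algebra to which Theorem \ref{gleason} applies. Adding the
resulting functionals shows that on $\cM_\cF$ the state $\mu$ is given by a
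positive linear functional.

For $m\ge1$ and a residue $a$ modulo $m$ let $\cF_{m,a}$ consist of the
intervals $[n,n+m-1]$ with $n\equiv a$. Composing the functional for this
family with the map $T\mapsto\sum_{J\in\cF_{m,a}}E_JTE_J$ gives a linear
state $\varphi_{m,a}$ on $\bB(\sH)$.

Now let $P\in\cM_\cF$ be a projection, where the intervals of $\cF$ have at
most $\ell$ elements, and let $m>2\ell$. Write $P=P'+P''$, where $P'$
collects the blocks whose interval lies within an interval of $\cF_{m,a}$.
Then $\varphi_{m,a}(P')=\mu(P')$ and
\[
 0\le P''\le R_a:=\sum_{|j|<\ell}E_{a+j+m\mathbb Z},\qquad
 \varphi_{m,a}(R_a)=\mu(R_a).
\]
Thus $|\varphi_{m,a}(P)-\mu(P)|\le\mu(R_a)$. Since
$\sum_a\mu(R_a)=2\ell-1$, the averages $m^{-1}\sum_a\varphi_{m,a}(P)$ tend
to $\mu(P)$. Any weak$^*$ cluster point $\varphi$ of the linear states
$m^{-1}\sum_a\varphi_{m,a}$ has the required property.
\end{proof}

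A linear state as in Proposition \ref{assoc} is said to be
\textit{associated} with $\mu$.

\section{Differentiability of states}\label{s6}

A state is not assumed to be continuous. It will now be shown that it is
nevertheless differentiable at every block projection which leaves room
for two further copies of itself.

\begin{definition}
A block projection $P$ is called a \textit{triple projection} if some
block algebra contains $P$ and partial isometries $V_1,V_2$ such that
$V_1^*V_1=V_2^*V_2=P$ and the projections $P$, $V_1V_1^*$, $V_2V_2^*$ are
mutually orthogonal. With these data fixed, put $F=V_1V_1^*$ and
\[
 \rho(z)=\max\{\|z^*Fz\|_\cA,\ \|z^*(I-F)z\|_\cA\}^{1/2},\qquad z\in\cA .
\]
\end{definition}

In the next lemma two projections are compared by way of a third one
which is isoclinic to both. This device is known from the von Neumann
algebra case; see \cite{Ch}. Here the construction has to remain inside
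$\cA$, and it is essential that the bound involves $\rho(z)$ rather than
$\|z\|_\cA$.

\begin{lemma}\label{lip}
Let $P$ be a triple projection and let $z=(I-P)zP\in\cA$ satisfy
$\rho(z)\le1/2$. Then the projection $Q$ onto $\ran(P+z)$ belongs to
$\cP$, and every state $\mu$ satisfies
\[
 |\mu(Q)-\mu(P)|\le5\rho(z).
\]
\end{lemma}

\begin{proof}
For $a,b\in\cA P$ write $a\perp b$ if $a^*b=0$. Call $a$ a \textit{unit}
if $a^*a=P$, and in this case put $f(a)=\mu(aa^*)$. A \textit{frame} is a
triple of mutually orthogonal units. Inverses and roots are taken in the
Banach algebra $P\cA P$.

\textit{Step 1.} If $(a_0,a_1,a_2)$ is a frame, then the operators
$a_ia_j^*$ span a copy of $M_3(\mathbb C)$ in $\cA$. On it $\mu$ is given
by a positive functional of norm at most one, by Theorem \ref{gleason}.
Hence
\begin{equation}\label{angle}
 |f(a_0\cos\alpha+a_1\sin\alpha)-f(a_0)|\le\sin\alpha,\qquad
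 0\le\alpha\le\pi/2 .
\end{equation}
New frames are obtained by reflections. Let $b,b'$ be units such that
$b^*b'$ is selfadjoint and $P+b^*b'$ is invertible. Since
$(b+b')^*(b+b')=2(P+b^*b')$, the operator
\[
 W(b,b')=I-(b+b')(P+b^*b')^{-1}(b+b')^*
\]
is a selfadjoint unitary in $\cA$. It maps $b$ to $-b'$ and fixes every
element of $\cA P$ which is orthogonal to $b$ and $b'$.

\textit{Step 2.} Let $(a_0,a_1,a_2)$ be a frame, let $y\in\cA P$ be
orthogonal to $a_0$ and $a_1$, and let $h=y^*y$ satisfy
$\|h\|_\cA\le\theta^2$ with $0<\theta<1$. Put $q=(P+h)^{1/2}$. It will be
shown that the unit $v=(a_0+y)q^{-1}$ satisfies
\begin{equation}\label{step}
 |f(v)-f(a_0)|\le2\theta .
\end{equation}
Define
\[
 g=\theta^{-1}(P+q)^{-1},\qquad m=(P-g^2h)^{1/2}.
\]
For $|\zeta|\le\theta^2$ the root $\sqrt{1+\zeta}$ has positive real part,
so that $|\zeta|<\theta^2|1+\sqrt{1+\zeta}|^2$. Hence $q,g,m$ are given by
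absolutely convergent power series in $h$ with real coefficients. They are
selfadjoint and commute, and $P+q^{-1}$ and $P+m$ are invertible. Let
$\alpha=\arctan\theta$ and
\[
 w=yg+a_1m,\qquad p=a_0\cos\alpha+w\sin\alpha .
\]
Then $w$ is a unit and $w\perp a_0$. From $hg=\theta^{-1}(q-P)$ one obtains
\[
 v^*p=q^{-1}(P\cos\alpha+hg\sin\alpha)=P\cos\alpha .
\]
Therefore $p=v\cos\alpha+w'\sin\alpha$ with a unit $w'\perp v$. Since
$a_1\perp a_0,v$, one has $a_1^*w=a_1^*w'=m$.

The reflection $W(a_1,w)$ shows that $(a_0,w)$ can be completed to a
frame. The reflections $W(a_0,v)$ and $W(a_1,w')$ show the same for
$(v,a_1)$ and then for $(v,w')$. By \eqref{angle}, both $f(a_0)$ and $f(v)$
differ from $f(p)$ by at most $\sin\alpha\le\theta$. This proves
\eqref{step}.

\textit{Step 3.} Assume that $z\ne0$ and put $\theta=\rho(z)$, $z_1=Fz$,
and $z_2=(I-F)z$. Let $q_1=(P+z_1^*z_1)^{1/2}$ and $v_1=(P+z_1)q_1^{-1}$.
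Step 2 with the frame $(P,V_2,V_1)$ gives $|f(v_1)-\mu(P)|\le2\theta$.

The reflection $W=W(P,v_1)$ fixes $z_2$. Hence $y=z_2q_1^{-1}$ is
orthogonal to the first two members of the frame $(v_1,WV_1,WV_2)$. The
binomial series gives
\[
 \|y^*y\|_\cA\le\theta^2/(1-\theta^2)\le(3\theta/2)^2 .
\]
Moreover, $v_1+y=(P+z)q_1^{-1}$ has the same range as $P+z$. A second
application of Step 2 yields $Q\in\cP$ and $|\mu(Q)-f(v_1)|\le3\theta$.
\end{proof}

\begin{corollary}\label{compare}
Let $P$ be a triple projection, let $K,K'\in\sg$, and put
$x=(I-P)(K-K')P$. Then for every state $\mu$, as $t\to0$,
\[
 |\mu(e^{tK}Pe^{-tK})-\mu(e^{tK'}Pe^{-tK'})|\le5|t|\rho(x)+o(t).
\]
\end{corollary}

\begin{proof}
Let $C=e^{-tK'}e^{tK}$. For small $t$ the projection $CPC^*$ has the range
$\ran(P+z)$, where $z=(I-P)CP(PCP)^{-1}=tx+O(t^2)$ in $\cA$. The function
$\rho$ is continuous and absolutely homogeneous, so that
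$\rho(z)=|t|\rho(x)+o(t)$. Apply Lemma \ref{lip} to the state $\mu_U$ with
$U=e^{tK'}$.
\end{proof}

\begin{proposition}\label{deriv}
Let $\varphi$ be associated with $\mu$, let $P$ be a triple projection,
and let $K\in\sg$. Then
\[
 \frac{d}{dt}\,\mu(e^{tK}Pe^{-tK})\Big|_{t=0}=\varphi([K,P]),
 \qquad [K,P]=KP-PK .
\]
\end{proposition}

\begin{proof}
Let $P,V_1,V_2\in\cM_\cF$, where the intervals of $\cF$ have at most $\ell$
elements.

First let $K$ be a band operator of width $w$. Partition $\cF$ into
finitely many subfamilies with disjoint $w$-enlargements. Correspondingly
$P=\sum_aP_a$ with triple projections $P_a$. Put $y=(I-P_a)KP_a$ and
$K_a=y-y^*$. Both $P_a$ and $K_a$ lie in the block algebra of the enlarged
subfamily, so $e^{tK_a}P_ae^{-tK_a}$ is a block projection. Moreover,
$(I-P_a)(K-K_a)P_a=0$ and $[K_a,P_a]=y+y^*=[K,P_a]$. Corollary
\ref{compare} now gives
\[
 \mu(e^{tK}P_ae^{-tK})=\varphi(e^{tK_a}P_ae^{-tK_a})+o(t)
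 =\mu(P_a)+t\varphi([K,P_a])+o(t).
\]
Summation over $a$ proves the assertion in this case.

For general $K$ and $N\ge2\ell$ write $(I-P)KP=x_0+x_++x_-$, where
\[
 x_+=(I-P)K_{>N}P,\qquad x_-=(I-P)K_{<-N}P,
\]
and $x_0$ is a band operator. The operators $P$, $F$, and $I-P-F$ have
width $\ell$. Hence each of the operators $z=Fx_+$ and $z=(I-F)x_+$
satisfies $z=z_{>N-2\ell}$, and likewise for $x_-$. Lemma \ref{tail} shows
that
\[
 \rho(x_\pm)\le c\,(N+3)\,2^{-N},\qquad \|x_\pm\|\le2^{-N}\|K\|_\cA ,
\]
with $c$ independent of $N$. Put $K_0=x_0-x_0^*$ and $K_1=K_0+x_+-x_+^*$.
Apply Corollary \ref{compare} to the pairs $(K,K_1)$ and $(K_1,K_0)$, and
the first part of the proof to $K_0$. This leads to
\begin{multline*}
 \limsup_{t\to0}
 \left|\frac{\mu(e^{tK}Pe^{-tK})-\mu(P)}t-\varphi([K,P])\right|\\
 \le5\rho(x_+)+5\rho(x_-)+2\|x_++x_-\| .
\end{multline*}
The right-hand side tends to zero as $N\to\infty$.
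\end{proof}

\section{The extension criterion}\label{s7}

Let $\varphi$ be associated with $\mu$. In view of Proposition
\ref{decomp} it remains to prove that
\begin{equation}\label{goal}
 \mu(UPU^*)=\varphi(UPU^*),\qquad U\in G,
\end{equation}
for all diagonal projections $P$. For this purpose $\sH$ is decomposed
into a part where triple projections are available and a remainder, which
is treated by a group argument.

\subsection{Thick levels}
A level $n$ is called \textit{$s$-thick} if $d([n-s,n+s])\ge3$. Let
$\Pi_s$ be the sum of the projections $E_n$ over all $s$-thick levels.
These projections increase with $s$.

\begin{proposition}\label{thick}
The identity \eqref{goal} holds for every $s$ and every block projection
$P\le\Pi_s$.
\end{proposition}

\begin{proof}
Let $\cI$ be the operator norm closure of the space of all band operators
$T$ with $T=T\Pi_s$ for some $s$. A band operator $T'$ of width $w$
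satisfies $\Pi_sT'=\Pi_sT'\Pi_{s+w}$. Together with Lemma \ref{tail}~(i)
this shows that $\cA\,\cI\cA\subset\cI$.

The space $\cI$ is the closed span of the triple projections in it. To see
this, let $T=T\Pi_s$ be a band operator; after increasing $s$ one may
assume that it has width $s$. Partition the $s$-thick levels into finitely
many sets $X$ for which the intervals $[n-s,n+s]$, $n\in X$, are disjoint.
Then $TE_X$ lies in the block algebra of these intervals. This algebra is
contained in $\cI$, it is the closed span of its projections, and all its
blocks have dimension at least $3$. In a block of finite dimension $k\ge3$
a projection is a sum of five projections of rank at most $k/3$. In an
infinite-dimensional block it is a sum of two projections with
infinite-dimensional kernel. Thus every projection in the algebra is a sum
of five triple projections in it, some of which may be zero.

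Now let $K\in\sg$ and let $\psi_t$ be any linear state associated with
$\mu_{e^{tK}}$, where $\psi_0=\varphi$. By Proposition \ref{deriv}, applied
to $\mu_{e^{tK}}$, the function $\psi_t(P)=\mu(e^{tK}Pe^{-tK})$ has the
derivative $\psi_t([K,P])$ for every triple projection $P$. In particular
it is continuous, and by approximation $t\mapsto\psi_t(T)$ is continuous
for all $T\in\cI$. Consequently
\[
 \psi_t(T)=\varphi(T)+\int_0^t\psi_u([K,T])\,du
\]
holds for the triple projections $T\in\cI$, and then for all $T\in\cI$.
Since $\|[K,T]\|\le2\|K\|\|T\|$, iteration of this equation yields
$\psi_t(T)=\varphi(e^{tK}Te^{-tK})$.

This argument applies to every state, and $(\mu_U)_V=\mu_{UV}$. By
induction on the number of exponential factors of $U\in G$, every linear
state $\psi$ associated with $\mu_U$ satisfies $\psi(T)=\varphi(UTU^*)$
for $T\in\cI$. For a block projection $T=P\le\Pi_s$ this is \eqref{goal}.
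\end{proof}

\subsection{The remaining levels}
Put $\Pi=\Pi_{2r}$ and let $Z$ be the set of all levels $n$ with
$\sH_n\ne\{0\}$ which are not $2r$-thick. Thus $I=\Pi+E_Z$. For $n\in Z$
condition \eqref{C} forces $d([n-r,n+r])=1$.

If $n<n'$ are consecutive elements of $Z$, then there is a level $n^+$
with
\begin{equation}\label{between}
 n<n^+<n',\qquad \{0\}\ne\sH_{n^+}\subset\ran\Pi .
\end{equation}
Otherwise $J=[n,n']$ would satisfy $d(J)=d(J^r)=2$, contrary to \eqref{C}.

\begin{lemma}\label{gen}
Let $Z$ be the disjoint union of $X$ and $Y$, and let $\sg_X$ and $\sg_Y$
consist of the elements of $\sg$ which commute with $E_X$ and $E_Y$,
respectively. Then $\exp\sg_X$ and $\exp\sg_Y$ generate $G$.
\end{lemma}

\begin{proof}
Let $V$ be a partial isometry which maps $\sH_n$ isometrically into
$\sH_{n^+}$ for every $n\in Z$ other than a possible largest element, and
which vanishes on all other levels. Put $c=\widehat V$ as in \eqref{hat}.
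Then $c=\Pi cE_Z$, and therefore
\[
 C_X=cE_X-E_Xc^*\in\sg_Y,\qquad C_Y=cE_Y-E_Yc^*\in\sg_X .
\]
It will be shown that the bounded real linear map
\begin{equation}\label{onto}
 (K_1,K_2,K_3,K_4)\mapsto K_1+K_2+[C_X,K_3]+[C_Y,K_4]
\end{equation}
from $\sg_X\times\sg_Y\times\sg_X\times\sg_Y$ to $\sg$ is onto.

Let $K\in\sg$ and $y=(E_YKE_X)_{>0}$. By \eqref{between} the operator
$b=\Lambda y\Lambda^{-1}V^*$ satisfies $b^{(k)}=0$ for $k\le0$. Thus
$a=\widehat b\in\cA$ and $a=E_Ya\Pi$. Since $y=yV^*V$, one has
$bV=\Lambda y\Lambda^{-1}$, i.e., $ac=y$. Hence $K_3=a^*-a\in\sg_X$
satisfies
\[
 E_Y[C_X,K_3]E_X=acE_X=(E_YKE_X)_{>0}.
\]
In the same way there is $K_4\in\sg_Y$ with
$E_X[C_Y,K_4]E_Y=(E_XKE_Y)_{>0}$. Taking adjoints gives
$E_Y[C_Y,K_4]E_X=(E_YKE_X)_{<0}$. Since $X$ and $Y$ are disjoint,
$(E_YKE_X)^{(0)}=0$. It follows that $K'=K-[C_X,K_3]-[C_Y,K_4]$ satisfies
$E_YK'E_X=E_XK'E_Y=0$. Then $K_2=\Pi K'E_X+E_XK'\Pi\in\sg_Y$ and
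$K_1=K'-K_2\in\sg_X$. Thus \eqref{onto} is onto.

Put $U_X=e^{\varepsilon C_X}$ and $U_Y=e^{\varepsilon C_Y}$. As
$\varepsilon\to0$, the map $T\mapsto\varepsilon^{-1}(U_XTU_X^*-T)$ on $\sg$
tends in norm to $T\mapsto[C_X,T]$, and likewise for $Y$. The surjections
between two Banach spaces form an open set. Hence, for a small
$\varepsilon>0$,
\[
 \sg=\sg_X+\sg_Y+U_X\sg_XU_X^*+U_Y\sg_YU_Y^* .
\]
This says that the smooth $\sg$-valued map
\[
 (K_1,K_2,K_3,K_4)\mapsto
 \log\big(e^{K_1}e^{K_2}\,U_Xe^{K_3}U_X^*\,U_Ye^{K_4}U_Y^*\big),
\]
defined near the origin, has a surjective derivative there. By the local
surjection theorem \cite{Gr} its range contains a neighborhood of $0$.
The group generated by $\exp\sg_X$ and $\exp\sg_Y$ therefore contains
$e^K$ for all small $K\in\sg$, and hence for all $K\in\sg$.
\end{proof}

\begin{corollary}\label{thin}
The identity \eqref{goal} holds for $P=E_X$ whenever $X\subset Z$.
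\end{corollary}

\begin{proof}
Let $Y=Z\setminus X$. By Proposition \ref{thick}, \eqref{goal} holds for
$\Pi=I-E_X-E_Y$. Hence
\[
 \Delta(U):=\mu(UE_XU^*)-\varphi(UE_XU^*)
 =\varphi(UE_YU^*)-\mu(UE_YU^*).
\]
The first expression shows that $\Delta(Ue^K)=\Delta(U)$ for $K\in\sg_X$,
and the second one shows this for $K\in\sg_Y$. By Lemma \ref{gen},
$\Delta$ is constant on $G$. Finally, $\Delta(I)=0$ because $E_X$ is a
block projection.
\end{proof}

\subsection{The main theorem}
The standing assumption \eqref{C} is now dropped.

\begin{theorem}\label{main}
Let $L\ge I$ be a selfadjoint operator in a complex, separable,
infinite-dimensional Hilbert space $\sH$, and let $\sS=\dom L$ carry the
inner product of $\sH$. The following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item every state on $\cE(\sS)$ extends to a state on $\cE(\sH)$;
\item every state on $\cE(\sS)$ is given by a linear state on $\bB(\sH)$;
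\item every state on $\cE(\sS)$ is continuous in the operator norm;
\item $L$ does not have isolated pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Leftrightarrow$ (ii) This is Theorem \ref{gleason} for $\bB(\sH)$.

(ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) The first implication is clear
and the second one is Theorem \ref{neg}.

(iv) $\Rightarrow$ (ii) Condition \eqref{C} holds. Let $\mu$ be a state and
let $\varphi$ be associated with it. Since the spaces $\sH_n$, $n\in Z$,
are one-dimensional, every diagonal projection is the sum of a block
projection below $\Pi$ and a projection $E_X$ with $X\subset Z$. By
Proposition \ref{thick} and Corollary \ref{thin}, \eqref{goal} holds for
all diagonal projections. Proposition \ref{decomp} and additivity now give
$\mu(Q)=\varphi(Q)$ for all $Q\in\cP$.
\end{proof}

When these conditions hold, all states can be parametrized.

\begin{corollary}
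Assume that $L$ does not have isolated pairs, and let $\overline\cA$ be the
operator norm closure of the band operators. Then restriction to $\cP$ is
an affine bijection from the state space of the $C^*$-algebra
$\overline\cA$ onto the set of states on $\cE(\sS)$.
\end{corollary}

\begin{proof}
By Lemma \ref{tail}~(i) one has $\cP\subset\overline\cA$, and the
restriction map is onto by Theorem \ref{main}. A band operator $T$ of
width $w$ is the sum of the operators $TE_{a+(2w+1)\mathbb Z}$,
$0\le a\le2w$, each of which lies in a block algebra. Hence $\cP$ spans a
dense subspace of $\overline\cA$, and the restriction map is one-to-one.
\end{proof}

\begin{example}
The extension problem has a negative answer for the space
\[
 \sS=\Big\{x\in\ell^2:\ \sum_n(n!)^2|x_n|^2<\infty\Big\}
\]
with the inner product of $\ell^2$, since $\lambda_n=n!$ violates
\eqref{crit}. If $n!$ is replaced by $q^n$ with $q>1$, or by $n^\alpha$
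with $\alpha>0$, then all states extend.
\end{example}

\begin{example}
Let $s>0$. All states extend for $H^s(\mathbb R^k)\subset L^2(\mathbb R^k)$,
because $(I-\Delta)^{s/2}$ has no eigenvalues. The same is true for $H^s$
on a closed Riemannian manifold of positive dimension, where Weyl's law
gives $\lambda_{n+1}/\lambda_n\to1$.
\end{example}

\begin{example}
For every dense operator range $\sS\subset\sH$ the space
$\sS\oplus\sS\oplus\sS$ has the extension property, since
$L\oplus L\oplus L$ has no two-dimensional spectral subspace. On the other
hand, let $L$ be diagonal with the eigenvalues $n!$, of multiplicity $1$
for even $n$ and $3$ for odd $n$. Then $\sS$ has the extension property,
whereas $\sS\oplus\sS$ does not.
\end{example}

\end{document}
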